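\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}
\newtheorem{defi}{Definition}
\newtheorem{thom}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rek}{Remark}
\newcommand{\x}{\bm{x}}
\newcommand{\z}{\bm{z}}
\newcommand{\e}{\bm{e}}
\newcommand{\m}{\bm{m}}
\newcommand{\n}{\bm{n}}
\newcommand{\p}{\bm{p}}
\newcommand{\bi}{\bm{i}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Homicidal Chauffeur Reach-Avoid Games via\\ Sharp Parameter Conditions and Exact Winning Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a Dubins-car pursuer with capture radius $r$ and minimum turning radius $\kappa$ that guards a closed convex region against a simple-motion evader, with speed ratio $\alpha>1$. We first show that the pursuer wins by a bang-bang state feedback whenever the Apollonius disc is separated from the goal, the pursuer heads for any point of that disc, and $r/\kappa\ge 2\arcsin(1/\alpha)/\alpha$. Earlier work required an exact heading, the evader's current input, and $r/\kappa\ge1/(\alpha-1)$ at least. If the disc is replaced by the Cartesian oval and the pursuer heads for its interception point, the bound becomes $2\arcsin(1/\alpha)/(\alpha+1)$. The two bounds are optimal over all strategies exactly when $\alpha\ge\alpha_0\approx1.645$ and $\alpha\ge\alpha_1\approx1.375$, respectively, and both are asymptotically optimal as $\alpha\to1$. Under the second bound we then treat arbitrary headings. A two-step strategy is proved to win whenever any strategy wins, provided that the evader starts outside a bounded region beside and behind the pursuer. For distant evaders the winning region is given by an explicit formula.
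\end{abstract}

\section{Introduction}

\emph{Problem description and motivation:} A fast vehicle with a bounded turning rate guards a region against a slower intruder that changes direction at will. If the vehicle could also turn at will, the winner would be read off from one convex set, the set of points that the intruder reaches first. We ask when the bound on the turning rate costs nothing, and what it costs otherwise. The answers involve the speed ratio $\alpha>1$ and the ratio of the capture radius $r$ to the minimum turning radius $\kappa$.

\emph{Literature review:} The Homicidal Chauffeur game and its barrier are due to Isaacs \cite{Isaacs}, and its solution to Merz \cite{Merz}. When both players have simple motion, the guarding problem is decided by the Apollonius disc or, for $r>0$, by a Cartesian oval \cite{Isaacs,Matching,Dorothy,Huang}. Ivanov and Koshkin \cite{IK} showed that a positive capture radius lets such a pursuer act at discrete times with no loss of value. Our first theorem is a statement of the same kind for a curvature bound. For Dubins pursuers, dominance regions are studied in \cite{OG}, left-turn and right-turn reachable sets of distant players in \cite{CC}, and capture without a goal region in \cite{PJH}.

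The reach-avoid version was introduced by Yan \emph{et al.} \cite{Source} for a half-plane goal. They proved that the pursuer wins if the Apollonius disc is separated from the goal (separation condition, SC), the pursuer heads for the point of the disc nearest to the goal (interception orientation, IO), and $r/\kappa\ge h(\alpha)$. Here $h(\alpha)$ is the value of a maximization problem and is at least $1/(\alpha-1)$. This bound is necessary for their particular strategy. Without IO they gave a sufficient condition which requires $r/\kappa>\max\{h(\alpha),(\alpha+1)^2/(\alpha^2-\alpha)\}$. The later work \cite{PEF} covers compact convex goals, more general enclosure regions and coalitions of two pursuers, again through sufficient conditions. In both papers the heading, once aligned, is held on the interception point by using the evader's current input. As far as we know, no parameter condition has been proved optimal over all strategies, and no exact winning region has been derived.

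\emph{Contributions:} Our approach is to let the alignment be lost and to bound the loss over each complete turn. Put
\begin{equation}\label{eq:h}
h_0(\alpha)=\frac{2}{\alpha}\arcsin\frac1\alpha,\qquad h_1(\alpha)=\frac{2}{\alpha+1}\arcsin\frac1\alpha .
\end{equation}
All pursuit strategies below use only the observed states and apply to every closed convex goal.
\begin{enumerate}[label=(\roman*)]
\item If $r/\kappa\ge h_1$, a pursuer that starts by heading for the interception point of the oval does as well as a simple-motion pursuer (Theorem~\ref{th:oval}). Any strategy that keeps this alignment needs a ratio more than $\alpha+1$ times larger (Remark~\ref{rek:hold}).
\item If $r/\kappa\ge h_0$, the SC of \cite{Source} implies a pursuit winning for every heading that points at the Apollonius disc (Theorem~\ref{th:cone}). We have $h_0\le\pi/\alpha^2<h(\alpha)$ for all $\alpha>1$.
\item The bound $h_k$ is optimal if and only if $\alpha\ge\alpha_k$, where $\alpha_0\approx1.645$ and $\alpha_1\approx1.375$. Its limit as $\alpha\to1$ is also optimal (Theorem~\ref{th:sharp}).
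\item If $r/\kappa\ge h_1$, we give necessary and sufficient winning conditions without IO for all evaders in a front region (Theorem~\ref{th:front}) and for all distant evaders (Theorem~\ref{th:far}).
\end{enumerate}
We do not determine the exact threshold for $1<\alpha<\alpha_k$, or the winner when the evader starts close to the pursuer and outside the front region.

\emph{Paper organization:} Section~\ref{sec:problem} states the game. Section~\ref{sec:simple} develops the geometry of the simple-motion game, and Section~\ref{sec:dubins} proves the main results. Section~\ref{sec:multi} treats teams, Section~\ref{sec:num} compares the bounds, and Section~\ref{sec:conc} concludes.

\emph{Notation:} We write $\e_\psi=[\cos\psi,\sin\psi]^\top$ and $b^+=\max\{b,0\}$. The Euclidean norm and inner product are $\|\cdot\|$ and $\cdot$, and $\n^\perp$ is $\n$ rotated by $\pi/2$. For $\psi\ge0$ and $\varphi\in\mathbb R$, let
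\[
L(c,\psi)=\int_0^\psi(c-\cos u)^+\,du,\qquad \Lambda(\varphi)=L(1,|\varphi|)=|\varphi|-\sin|\varphi| .
\]
The function $L$ is nondecreasing in both arguments.

\section{Problem Statement}\label{sec:problem}
\subsection{Homicidal Chauffeur Reach-Avoid Differential Games}
Until Section~\ref{sec:multi} there is one pursuer $P$, with position $\x_P$, heading $\theta$ and speed $v_P$, and one evader $E$, with position $\x_E$ and maximal speed $v_P/\alpha$. We measure lengths in units of $\kappa$ and times in units of $\kappa/v_P$, so that \emph{$r$ stands for $r/\kappa$} from now on. With $\gamma=1/\alpha$ the dynamics are
\[
\dot\x_P=\e_\theta,\qquad \dot\theta=u_P,\quad |u_P|\le1,\qquad \|\dot\x_E\|\le\gamma ,
\]
with measurable inputs. Put $\x=\x_E-\x_P$, $d=\|\x\|$ and $a=\arcsin\gamma$. Then
\[
h_k=\frac{2a\gamma}{1+k\gamma}\quad(k=0,1),\qquad L(\gamma,\tfrac\pi2+a)=2a\gamma .
\]
A \emph{bearing} is an angle $\beta$ with $\x=d\,\e_{\theta+\beta}$. We take $|\beta|\le\pi$ unless stated otherwise.

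The goal $\Omega\subset\mathbb R^2$ is nonempty, closed and convex. Capture occurs when $d\le r$. The evader wins if it reaches $\Omega$ strictly before capture, and otherwise the pursuer wins. As in \cite{Source}, a pursuit winning does not require capture in finite time.

\subsection{Information Structure and Assumptions}
Initially $d>r$ and $\x_E\notin\Omega$. As in \cite{Source}, $P$ may use any nonanticipative strategy, although ours never use the evader's input. Our evasion strategies are open-loop or use sampled states. They win against every input $u_P$, and hence against every pursuit strategy. We call the coordinates \emph{normalized} if $\x_P(0)=\bm0$ and $\theta(0)=0$. A \emph{left turn} is then the motion $\theta(t)=t$, $\x_P(t)=\x_L(t):=[\sin t,1-\cos t]^\top$. Right turns are reduced to left turns by reflection.

\section{One vs. One Games: Simple-Motion Pursuer}\label{sec:simple}
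\subsection{Evasion Region}
\begin{defi}[Evasion regions]
For $k\in\{0,1\}$ let $\ER_k=\{\z:\|\z-\x_P\|-kr\ge\alpha\|\z-\x_E\|\}$. A state satisfies $\SC_k$ if $\Omega$ does not meet the interior of $\ER_k$. The point $\x_I$ of $\ER_k$ nearest to $\Omega$ is then the \emph{interception point}. The state satisfies $\IO_k$ if $\e_\theta$ is the direction of $\x_I-\x_P$.
\end{defi}
The set $\ER_0$ is the Apollonius disc, with center $\x_E+\gamma^2\x/(1-\gamma^2)$ and radius $\gamma d/(1-\gamma^2)$, and $\SC_0$, $\IO_0$ are the conditions of \cite{Source}. The set $\ER_1\subset\ER_0$ is bounded by a Cartesian oval. The next facts are known \cite{Matching,IK}.

\begin{lema}[Basic properties]\label{le:basic}
Let $d>r$. The set $\ER_k$ is compact and strictly convex, has a smooth boundary, and contains $\x_E$ in its interior. Under $\SC_k$ the point $\x_I$ is unique and depends continuously on the state. If $\SC_1$ fails, $E$ wins along a straight line.
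\end{lema}
\begin{proof}
We have $\ER_k=\{\z:(kr+\alpha\|\z-\x_E\|)^2-\|\z-\x_P\|^2\le0\}$. This function of $\z$ is strongly convex, smooth away from $\x_E$, and negative at $\x_E$. The midpoint of two nearest points would be an interior nearest point, which is impossible under $\SC_k$. Uniqueness and compactness give continuity. Finally, let $\z$ be interior to $\ER_1$ and let $E$ run to $\z$, arriving at time $T=\alpha\|\z-\x_E\|$. For $t\le T$ the players are at distance at least $\|\z-\x_P(0)\|-t-\gamma(T-t)>r$.
\end{proof}
Under $\SC_k$, the \emph{tangent half-plane} is the closed half-plane that touches $\ER_k$ from outside at $\x_I$. By convexity it contains $\Omega$, and $\Omega$ lies at depth at least $\dist(\ER_k,\Omega)$ inside it.

\subsection{Half-Plane Goals}
Fix a closed half-plane $\Pi$ with inward unit normal $\m$. Let $y$ be the signed distance to $\partial\Pi$, positive outside $\Pi$, and put $y_E=y(\x_E)$. Let $\x_I$ minimize $y$ over $\ER_1$. Define the \emph{level} $\ell=y(\x_I)$ and the \emph{depth} $\Delta=y_E-\ell>0$. Thus $\ell\ge0$ is $\SC_1$ for $\Pi$. Let $\n=\e_{\theta_I}$ and $\bnu$ be the directions of $\x_I-\x_P$ and $\x_I-\x_E$, and put $s=\alpha\|\x_I-\x_E\|$. Then
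\begin{equation}\label{eq:rep}
\x=(r+s)\n-\gamma s\bnu,\qquad \Delta=\gamma s\,\m\cdot\bnu,\qquad \n\cdot\x\ge r+(1-\gamma)s>r .
\end{equation}
The outward normal $\alpha\bnu-\n$ at $\x_I$ is a positive multiple of $\m$. Hence $\bnu=\gamma(\n+\sigma(\theta_I)\m)$, where
\[
\sigma(\psi)=\sqrt{\alpha^2-1+(\m\cdot\e_\psi)^2}-\m\cdot\e_\psi>0
\]
is the larger root $\lambda$ of $\gamma\|\e_\psi+\lambda\m\|=1$. In particular $\bnu\cdot\m>0$ and $\bnu\cdot\m\ge|\n\cdot\m|$, and
\begin{equation}\label{eq:root}
\gamma\|\e_\psi+\lambda\m\|\le1\quad\Longrightarrow\quad\lambda\le\sigma(\psi).
\end{equation}

\begin{lema}[Choice of multiplier]\label{le:mult}
Let $\n'=\e_{\theta_I+\psi}$ and $c(\psi)=\gamma+(1-\gamma)(\cos\psi)^+$. There is $\lambda\in\mathbb R$ with $\gamma\|\n'+\lambda\m\|\le c(\psi)$ and $\n'\cdot\x-\lambda\Delta\le r\cos\psi$.
\end{lema}
\begin{proof}
Put $\p=\gamma(\n'+\lambda\m)$. By \eqref{eq:rep}, $\n'\cdot\x-\lambda\Delta=r\cos\psi+s(\cos\psi-\bnu\cdot\p)$. So we need $\bnu\cdot\p\ge\cos\psi$ and $\|\p\|\le c(\psi)$.

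If $\cos\psi\ge0$, choose $\lambda$ so that $\bnu\cdot\p=\cos\psi$. Then $\p-\bnu\cos\psi=b\,\bnu^\perp$ for some $b$. Taking components along $\m^\perp$ gives $b\,\bnu\cdot\m=\gamma\sin\psi\;\n\cdot\m$, so $|b|\le\gamma|\sin\psi|$. Hence $\|\p\|^2\le\gamma^2+(1-\gamma^2)\cos^2\psi\le c(\psi)^2$.

If $\cos\psi<0$, choose $\lambda$ so that $\p\cdot\m=\gamma|\n'\cdot\m|$. Then $\|\p\|=\gamma$ and
\[
\bnu\cdot\p=\gamma^2(\n\cdot\m^\perp)(\n'\cdot\m^\perp)+\gamma|\n'\cdot\m|\,\bnu\cdot\m\ge\gamma^2\,\n\cdot\n'\ge\cos\psi.\qedhere
\]
\end{proof}

\begin{lema}[Properties of the level]\label{le:level}
Let $g(\psi)=\e_\psi\cdot\x-\sigma(\psi)\Delta$. Then $g(\theta_I)=r$ and
\begin{equation}\label{eq:gap}
g(\psi)\le r-\big(r+(1-\gamma)(d-r)\big)\big(1-\cos(\psi-\theta_I)\big)\quad\text{for all }\psi .
\end{equation}
Moreover $\e_{\theta_I}$ and $\Delta$ are smooth functions of $\x$ for $d>r$, and along any play, almost everywhere,
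\begin{equation}\label{eq:ldot}
\sigma(\theta_I)\,\dot\ell\ge\cos(\theta_I-\theta)-1 .
\end{equation}
\end{lema}
\begin{proof}
By \eqref{eq:rep}, $g(\theta_I)=r+s(1-\bnu\cdot\bnu)=r$. Lemma~\ref{le:mult} and \eqref{eq:root} give $g\le r$, so $g'(\theta_I)=0$. Direct differentiation yields
\[
\sigma+\sigma''=\alpha^2(\alpha^2-1)\big(\alpha^2-1+(\m\cdot\e_\psi)^2\big)^{-3/2}\ge(\alpha^2-1)/\alpha .
\]
Also $\Delta\ge(d-r)/(\alpha+1)$, because $\ER_1$ contains the disc of that radius about $\x_E$. Thus $g+g''=-\Delta(\sigma+\sigma'')\le-(1-\gamma)(d-r)$. Now \eqref{eq:gap} follows from $g(\theta_I+\psi)=r\cos\psi+\int_0^\psi\sin(\psi-u)(g+g'')(\theta_I+u)\,du$ with $|\psi|\le\pi$.

The pair $(\theta_I,\Delta)$ is locally continuous in $\x$ and solves $g=r$, $g'=0$. The Jacobian of this system is $\sigma g''\ne0$, so the pair is smooth, and $\sigma\dot\Delta=\n\cdot\dot\x$. Therefore $\sigma\dot\ell=\n\cdot\e_\theta-(\n+\sigma\m)\cdot\dot\x_E\ge\n\cdot\e_\theta-1$.
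\end{proof}

\section{One vs. One Games: Dubins-Car Pursuer}\label{sec:dubins}
\subsection{Pursuit Winning Strategy for SC and IO}
Given a half-plane $\Pi$, follow the angle $\theta_I$ of $\ER_1$ continuously from a value with $|\theta_I-\theta|\le\pi$, and use
\begin{equation}\label{eq:fb}
u_P=\operatorname{sgn}(\theta_I-\theta)
\end{equation}
in the sense of Filippov. In the variables $\x$ and $w=\theta-\theta_I$, the closed loop is locally Lipschitz apart from the decreasing term $-\operatorname{sgn}w$ in $\dot w$. It therefore has a unique forward solution for each evader input \cite[\S\S7, 10]{Filippov}, and it defines a nonanticipative strategy.

The following estimate drives all our pursuit results. During a left turn, for $0\le t\le\psi$, any $\lambda\in\mathbb R$ and $c=\gamma\|\e_\psi+\lambda\m\|$,
\begin{equation}\label{eq:key}
\e_\psi\cdot\x(t)-\lambda y_E(t)+L(c,\psi-t)\le\e_\psi\cdot\x(0)-\lambda y_E(0)+L(c,\psi).
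\end{equation}
Indeed, the derivative of the left side is at most $c-\cos(\psi-t)-(c-\cos(\psi-t))^+\le0$.

\begin{lema}[One turn]\label{le:turn}
Consider a left turn on $[0,t_1]$ with $d>r$, $\theta_I(t)\ge t$ and $\ell(0)\ge0$. Suppose that some $\bar\psi\ge\theta_I(0)$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $\e_{\bar\psi}\cdot\x(0)+L(\gamma,\bar\psi)\le r$;
\item for each $\psi\in[0,\bar\psi]$ there is $\lambda$ with $c=\gamma\|\e_\psi+\lambda\m\|\le1$ and $\e_\psi\cdot\x(0)-\lambda y_E(0)+L(c,\psi)\le r$.
\end{enumerate}
Then $\theta_I<\bar\psi$ and $\ell\ge0$ on $[0,t_1]$.
\end{lema}
\begin{proof}
If $\theta_I(t)=\bar\psi$, then (a) and \eqref{eq:key} with $\lambda=0$ give $\n\cdot\x(t)\le r$, contrary to \eqref{eq:rep}. Hence $\theta_I<\bar\psi$. At a time with $y_E\ge0$, take $\psi=\theta_I(t)$ and $\lambda$ from (b). By Lemma~\ref{le:level}, \eqref{eq:root} and \eqref{eq:key},
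\begin{equation}\label{eq:chain}
r-\sigma\ell=\e_\psi\cdot\x-\sigma y_E\le\e_\psi\cdot\x-\lambda y_E\le r ,
\end{equation}
so $\ell\ge0$. Since $y_E>\ell$, there is no first time at which $y_E=0$. Thus \eqref{eq:chain} holds throughout.
\end{proof}

\begin{thom}[Pursuit winning strategy for $\SC_1$ and $\IO_1$]\label{th:oval}
Let $r\ge h_1$, and let the initial state satisfy $\SC_1$ and $\IO_1$. If $P$ uses \eqref{eq:fb} with the initial tangent half-plane, then until capture $\SC_1$ holds and $\dist(\ER_1(t),\Omega)\ge\dist(\ER_1(0),\Omega)$. In particular $P$ wins.
\end{thom}
\begin{proof}
It suffices to prove $\ell(T)\ge\ell(0)$ for each $T$ before capture. The function $\ell$ is absolutely continuous, and $\dot\ell\ge0$ almost everywhere on the closed set $\{t:\theta=\theta_I\}$ by \eqref{eq:ldot}. The rest of $[0,T]$ is a countable union of intervals. Each is a turn at the maximal rate that starts with $\theta=\theta_I$. So it is enough to show that $\ell$ does not fall below its starting value during such a turn.

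Normalize the turn to be a left turn, and translate $\Pi$ so that $\ell(0)=0$. This does not change $\theta_I$, and it gives $y_E(0)=\Delta$. We apply Lemma~\ref{le:turn} with $\bar\psi=\pi/2+a$. By \eqref{eq:rep}, $\e_{\bar\psi}\cdot\x(0)\le-\gamma(r+s)+\gamma s=-\gamma r$. Hence the left side of (a) is at most $2a\gamma-\gamma r\le r$. By Lemma~\ref{le:mult}, condition (b) follows if
\[
B(\psi):=r\cos\psi+L(c(\psi),\psi)\le r\qquad(0\le\psi\le\bar\psi).
\]

Let $\psi\le\pi/2$. The integrand of $L$ is at most $c(\psi)-\cos\psi=\gamma(1-\cos\psi)$. On $[a,\pi/2]$ the function
\[
\cos(\psi-a)-c(\psi)=(\cos a+\gamma-1)\cos\psi+\gamma\sin\psi-\gamma
\]
is concave and nonnegative at both ends. So the integrand vanishes for $u\le\psi-a$. Therefore $B(\psi)\le r\cos\psi+a\gamma(1-\cos\psi)\le r$, because $a\gamma<h_1$.

On $[\pi/2,\bar\psi]$ we have $c(\psi)=\gamma$ and $B''=\sin\psi-r\cos\psi>0$. Since $B(\pi/2)\le a\gamma<r$ and $B(\bar\psi)=2a\gamma-\gamma r\le r$, the proof is complete.
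\end{proof}

The evader can reach every interior point of $\ER_1(0)$. So the distance from $\Omega$ guaranteed by Theorem~\ref{th:oval} is the best possible, even for a simple-motion pursuer.

\subsection{Pursuit Winning Strategy for a Cone of Headings}
Seen from $\x_P$, the Apollonius disc subtends the half-angle $a$. Thus $\IO_0$ implies $|\beta|\le a$, and the next theorem contains the setting of \cite[Theorem 2]{Source}.

\begin{thom}[Pursuit winning strategy for $\SC_0$]\label{th:cone}
Let $r\ge h_0$, and let the initial state satisfy $\SC_0$ and $|\beta|\le a$. Then $P$ wins by using \eqref{eq:fb} with the initial tangent half-plane of $\ER_0$.
\end{thom}
\begin{proof}
We have $\ell(0)\ge0$ because $\ER_1\subset\ER_0$. Once $\theta=\theta_I$ with $\ell\ge0$, Theorem~\ref{th:oval} applies to the goal $\Pi$. It remains to treat the first turn, which we normalize to be a left turn. Take $\bar\psi=\beta+\pi/2$. Then $\theta_I(0)<\bar\psi$ by \eqref{eq:rep}, and (a) reads $L(\gamma,\bar\psi)\le r$. This holds since $\bar\psi\le\pi/2+a$.

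For (b), put $w=\psi-\beta\in[-a,\pi/2]$ and $\mu=\m\cdot\e_\beta$. The center and radius of $\ER_0$ give $y_E(0)=\gamma d(1+\gamma\mu)/(1-\gamma^2)$. Choose $\lambda=d\cos w/y_E(0)$, so that $\e_\psi\cdot\x(0)-\lambda y_E(0)=0$. The numbers
\[
C=\frac{\mu+\gamma}{1+\gamma\mu},\qquad S=\frac{\cos a\;\m\cdot\e_\beta^\perp}{1+\gamma\mu}
\]
satisfy $C^2+S^2=1$, and
\[
\gamma(\e_\psi+\lambda\m)=C\cos w\,\e_\beta+(\gamma\sin w+S\cos a\cos w)\,\e_\beta^\perp .
\]
Hence $c^2=1-(\cos a\sin w-\gamma S\cos w)^2$. Thus $c\le1$, and $c\le\cos(w-a)$ if $w\ge a$. Since $\psi\le w+a$, for $w\ge a$ we obtain
\begin{equation}\label{eq:cone}
L(c,\psi)\le L(\cos(w-a),w+a)=2a\gamma\sin w-2(\sin a-a\cos a)\cos w\le2a\gamma\sin w\le r .
\end{equation}
For $w<a$ we have $L(c,\psi)\le L(1,2a)\le2a\gamma^2<r$, by \eqref{eq:cone} at $w=a$. Lemma~\ref{le:turn} completes the proof.
\end{proof}

\subsection{Optimality of the Parameter Conditions}
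We need bounds that hold for every input of $P$. The first is the support function of the Dubins reachable set (cf.\ \cite{CH}), and the others are forms of Schur's comparison theorem. Put $H(t,\psi)=\int_0^t\cos\big((|\psi|-u)^+\big)du$. Then $H(t,\psi)=\e_\psi\cdot\x_L(t)$ for $t\le\psi$, and $H(t,\psi)=t-\Lambda(\psi)$ for $t\ge|\psi|$.

\begin{lema}[Reachability bounds]\label{le:reach}
In normalized coordinates every motion of $P$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\e_\psi\cdot\x_P(t)\le H(t,\psi)$ for $|\psi|\le\pi$;
\item $\|\x_P(t)-\z\|\ge\e_\zeta\cdot(\x_L(t)-\z)$ if $\zeta,\,t-\zeta\in[0,\pi]$ and the polar angle of $\z$ lies in $[\zeta,\pi]$;
\item $\|\x_P(t)\|\ge2\sin(t/2)$ for $t\le2\pi$.
\end{enumerate}
If $|u_P|\le\omega<1$ and $t>0$, then (ii) and (iii) are strict, and (i) is strict for $t\le\psi$.
\end{lema}
\begin{proof}
The angle between $\e_\psi$ and $\e_{\theta(u)}$ is at least $(|\psi|-u)^+$, which gives (i). Next,
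\[
\e_{\theta(\zeta)}\cdot\x_P(t)=\int_0^t\cos(\theta(u)-\theta(\zeta))\,du\ge\int_0^t\cos(u-\zeta)\,du=\e_\zeta\cdot\x_L(t),
\]
and $\e_{\theta(\zeta)}\cdot\z\le\e_\zeta\cdot\z$ because $|\theta(\zeta)|\le\zeta$. This gives (ii). Taking $\zeta=t/2$ in the display gives (iii). For $\omega<1$ the comparisons of integrands are strict almost everywhere.
\end{proof}

For a point $\z$ and an angle $\varphi$ measured from the heading, define
\begin{equation}\label{eq:F}
F(\z,\varphi)=\e_{\theta+\varphi}\cdot(\z-\x_P)+\Lambda(\varphi)-r-\alpha\|\z-\x_E\| .
\end{equation}
We have $\alpha\|\z-\x_E\|\ge(\e_\psi+\sigma(\psi)\m)\cdot(\z-\x_E)$, with equality along a ray from $\x_E$ that enters $\Pi$. So for a half-plane with $y_E\ge0$,
\begin{equation}\label{eq:Fmax}
\max_{\z\in\Pi}F(\z,\varphi)=\e_{\theta+\varphi}\cdot\x+\Lambda(\varphi)-r-\sigma(\theta+\varphi)\,y_E .
\end{equation}

\begin{lema}[Straight run]\label{le:run}
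If $d>r+2\pi$ and $F(\z,\varphi)>0$ for some $\z\in\Omega$ and $|\varphi|\le\pi$, then $E$ wins by running to $\z$.
\end{lema}
\begin{proof}
Normalize, and put $T=\alpha\|\z-\x_E\|$. Capture cannot occur for $t\le\pi$. For $\pi\le t\le T$, Lemma~\ref{le:reach}(i) gives $\e_\varphi\cdot\x(t)\ge\e_\varphi\cdot\z-\gamma(T-t)-t+\Lambda(\varphi)>r$.
\end{proof}

The inequality $h_k\le\cos a$ is equivalent to $2a\tan a\le1+k\sin a$. The ratio of these two sides increases with $a$. So the inequality holds exactly when $\alpha\ge\alpha_k$, where $\alpha_0\approx1.645$ and $\alpha_1\approx1.375$.

\begin{thom}[Optimality]\label{th:sharp}
Let $k\in\{0,1\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\ge\alpha_k$ and $r<h_k$, there is a state satisfying $\SC_k$ and $\IO_k$ for a half-plane goal from which $E$ wins.
\item If $\alpha<\alpha_k$, there is $\varepsilon>0$ such that Theorem~\ref{th:oval} (for $k=1$) or Theorem~\ref{th:cone} (for $k=0$) remains true for $r\ge h_k-\varepsilon$.
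\item For every $\alpha$, the conclusion of (i) holds if $(1+k)r<\pi-20\cos a$. Also, $E$ wins from some state with $\SC_0$ and $|\beta|\le a$ if $r<2a-\sin2a$.
\end{enumerate}
\end{thom}
\begin{proof}
Put $\bi=\e_a$ and $\bj=\e_{a+\pi/2}$. In normalized coordinates, let $\Omega$ be the lower half-plane and let
\begin{equation}\label{eq:bad}
\x(0)=kr\,\e_0+b\,\bi,\qquad b>0 .
\end{equation}
The point $(kr+b/\cos a)\e_0$ lies on $\partial\ER_k$, and the outward normal there is $[0,-\cot a]^\top$. Hence $\SC_k$ and $\IO_k$ hold.

Regarding (i), change the units of length and time so that $r=h_k$. The turning rate is then at most some $\omega<1$, and the strict form of Lemma~\ref{le:reach} applies. From $a\gamma\le r\le\cos a$ we get $a\tan a\le1$, so $a<0.9$ and $\tan a<1.3$. Take $b=2\gamma-kr\cos a$. Then $\x(0)=2\gamma\bi+(r-2a\gamma)\bj$ and $d\ge2\gamma>r$. Write $\tau=t-2a$ and $\bm N=\e_{t+\pi/2-a}=\cos\tau\,\bj-\sin\tau\,\bi$. Let $E$ follow
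\[
\x_E(t)=\begin{cases}2\gamma\bi+(r+\gamma\tau)\bj,&-2a\le\tau\le0,\\ 2\gamma\bi+r\bj+\gamma\sin\tau\,\bm N,&0\le\tau\le\pi/2,\end{cases}
\]
and then run straight to the origin, which lies in $\Omega$. The speed is $\gamma$ throughout. The first piece is a path of Isaacs' barrier \cite{Isaacs}.

We have $\x_L(t)=\gamma\bi+\cos a\,\bj-\e_{t+\pi/2}$. So on the first two pieces
\[
\bm N\cdot(\x_E-\x_L)=\cos a-(\cos a-r)\cos\tau+\begin{cases}\gamma(\tau\cos\tau-\sin\tau),&\tau\le0,\\0,&\tau\ge0,\end{cases}
\]
which is at least $r$. While $t+\pi/2-a\le\pi$, Lemma~\ref{le:reach}(i) gives $d>r$. Later on the second piece, $\zeta=t-\pi/2-a$ lies in $(0,a]$ and $\e_\zeta=-\bm N$. Both $\bi\cdot\x_E$ and $\bj\cdot\x_E$ are positive, so the polar angle of $\x_E$ lies in $[a,\pi]$. Lemma~\ref{le:reach}(ii) gives $d>r$ again.

The last piece starts from $\gamma\bi+r\bj$ at time $t_1=2a+\pi/2$. Since $r/\gamma\le\min\{2a,\cot a\}\le4/3$, this point has norm at most $5\gamma/3$. So the piece ends at a time $t_2\le t_1+5/3<5\pi/3$. The function $2\sin(t/2)-\|\x_E(t)\|$ is concave on $[t_1,t_2]$. At $t_1$ it is at least $\sqrt2(\gamma+\cos a)-5\gamma/3$, which exceeds $\cos a\ge r$ because $\tan a<1.3$. At $t_2$ it exceeds $1>r$. Lemma~\ref{le:reach}(iii) now excludes capture.

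Regarding (ii), suppose not. Then there is a sequence of radii $r\uparrow h_k$, and of turns as in the proof of the corresponding theorem, for which the conclusion of Lemma~\ref{le:turn} fails. For $k=0$ these are first turns, since eventually $r>h_1$. Each turn has a time $t$, with $\psi=\theta_I(t)\le\bar\psi$, at which either $\psi=\bar\psi$ or $\ell<0\le y_E$. In the first case put $\lambda=\eta=0$. In the second case take the multiplier $\lambda$ used in that proof, and put $\eta=(\sigma-\lambda)y_E(t)\ge0$. By \eqref{eq:rep}, the equality in \eqref{eq:chain}, and \eqref{eq:key},
\[
r+\eta<\e_\psi\cdot\x(t)-\lambda y_E(t)\le Q,
\]
where $Q$ is the left side of (a) or (b), respectively. Since $Q>r$, the bounds on $B$ (for $k=1$) or \eqref{eq:cone} (for $k=0$) force
\[
Q\to h_k,\qquad \psi\to\pi/2+a,\qquad \limsup c\le\gamma,
\]
and also $\beta\to a$ if $k=0$. Hence $\eta\to0$. In the second case $\sigma-\lambda\ge\alpha(1-c)$ and $|\lambda|\le\alpha+1$, so $\lambda y_E(t)\to0$ in both cases. Thus $\e_\psi\cdot\x(t)\to h_k$. By \eqref{eq:rep}, $s\to0$ and $\x(t)\to h_k\bj$.

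By the Arzel\`a--Ascoli theorem, a subsequence converges to a left turn of duration $t\le\pi/2+a$ with $d\ge h_k$, $\x(t)=h_k\bj$ and $\bj\cdot\x(0)\le-k\gamma h_k=h_k-2a\gamma$. But
\[
\bj\cdot(\x(t)-\x(0))\le\int_0^t\big(\gamma-\cos(\tfrac\pi2+a-u)\big)du\le2a\gamma,
\]
with equality only if $t=2a$ and $\dot\x_E=\gamma\bj$. Therefore, for $-2a\le\tau\le0$,
\[
\x(2a+\tau)=(\gamma-\sin(a+\tau))\bi+(h_k+\gamma\tau+\cos(a+\tau)-\cos a)\bj .
\]
Its squared norm is $h_k^2-\cos a\,(h_k-\cos a)\tau^2+O(\tau^3)$. Since $h_k>\cos a$, this contradicts $d\ge h_k$.

Regarding (iii), both hypotheses give $r<\pi$. Take $b=10$ in \eqref{eq:bad}, so that $d>r+2\pi$. Here $y_E=10\gamma$ and $\sigma(\pi)=\cot a$, so \eqref{eq:Fmax} at $\varphi=\pi$ equals $\pi-(1+k)r-20\cos a$. For the second claim take $\x(0)=10\bi$. The ray of direction $\e_{2a}$ touches $\ER_0$ at a point $\z$. Let $\Omega$ be the half-plane touching $\ER_0$ from outside at $\z$. Then $F(\z,2a)=\Lambda(2a)-r$. Lemma~\ref{le:run} proves both claims.
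\end{proof}

As $\alpha\to1$ we have $h_0\uparrow\pi$ and $h_1\uparrow\pi/2$, and by (iii) the exact thresholds have the same limits. The ratio $(2a-\sin2a)/h_0$ increases with $a$ and exceeds $0.42$ at $\alpha_0$. So the bound of Theorem~\ref{th:cone} is within a factor $2.4$ of the optimum for every $\alpha>1$.

\begin{rek}[Cost of holding the alignment]\label{rek:hold}
Take the state \eqref{eq:bad} with $k=1$, and let $\dot\x_E=\gamma\bj$. The equations $g=r$, $g'=0$ read $\x=r\n+\Delta(\sigma\n+\sigma'\n^\perp)$, and here the last term equals $b\bi$. Differentiating and projecting on $\bj$ gives $\dot\theta_I=2\tan a/(r+\Delta(\sigma+\sigma''))$. Letting $b\to0$ shows that every strategy that preserves $\IO_1$ from all these states needs $r\ge2\tan a>(\alpha+1)h_1$.
\end{rek}

\subsection{Exact Winning Conditions for Non-IO}
In this subsection $\x_I$ and $\theta_I$ refer to $\ER_1$ and the goal $\Omega$. The first and last relations in \eqref{eq:rep} remain valid under $\SC_1$, as one sees from the tangent half-plane. Following the scheme of \cite{Source}, we use a \emph{two-step strategy}. The pursuer picks a value of $\theta_I$ modulo $2\pi$, follows it continuously, and turns towards it at the maximal rate until $\theta=\theta_I$. It then switches to the strategy of Theorem~\ref{th:oval}.

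\begin{lema}[Failure of the first step]\label{le:fail}
Let $r\ge h_1$, let $\SC_1$ hold, and normalize so that $\theta_I(0)\ge0$. The two-step strategy wins a play unless there is a time $t_1$ such that $d>r$, $\SC_1$ and $\theta=t<\theta_I(t)$ hold on $[0,t_1]$, and $\z:=\x_I(t_1)\in\Omega$. In that case $\varphi=\theta_I(t_1)$ and $T=t_1+s(t_1)$ satisfy
\begin{equation}\label{eq:fail}
\|\z-\x_E(0)\|\le\gamma T,\qquad \e_\varphi\cdot\z=r+T-t_1+\e_\varphi\cdot\x_L(t_1).
\end{equation}
\end{lema}
\begin{proof}
Let $t_1$ be the first time at which $E$ is captured, or $\theta=\theta_I$, or $\ER_1$ meets $\Omega$. Before $t_1$ we have $\x_E\notin\Omega$. So $P$ wins if there is no such time or if capture occurs. Otherwise $\SC_1$ holds at $t_1$ by continuity. If $\theta=\theta_I$, then $P$ wins by Theorem~\ref{th:oval}. The remaining case is the stated one, and \eqref{eq:fail} follows from $\z=\x_L(t_1)+(r+s)\e_\varphi$ and $\|\z-\x_E(t_1)\|=\gamma s$.
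\end{proof}

\begin{defi}[Front state]
A state is a \emph{front state} if some $\bar\psi\in[|\beta|,\pi]$ satisfies $d\cos(\bar\psi-|\beta|)+L(\gamma,\bar\psi)<r$.
\end{defi}
Taking $\bar\psi=\pi$ shows that every state with $\e_\theta\cdot\x\ge\pi-r$ is a front state. The lines $\e_{\theta\pm\bar\psi}\cdot\x=r-L(\gamma,\bar\psi)$ are the tangent lines of Isaacs' barrier, where that barrier exists.

\begin{thom}[Exact condition for front states]\label{th:front}
Let $r\ge h_1$, and consider a front state in normalized coordinates. The following are equivalent:
\begin{enumerate}[label=(\Alph*)]
\item $P$ has a winning strategy;
\item $\SC_1$ holds, and the two-step strategy with $|\theta_I(0)|\le\pi$ wins;
\item $E$ has no open-loop path that wins against every input of $P$.
\end{enumerate}
They are implied by the following condition, and are equivalent to it if $r\le\cos a$:
\begin{enumerate}[label=(\Alph*),start=4]
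\item $\e_\psi\cdot\z\le r+H(t,\psi)$ whenever $|\psi|\le\bar\psi$, $\z\in\Omega$ and $\|\z-\x_E\|\le\gamma t$.
\end{enumerate}
\end{thom}
\begin{proof}
For $\bar\psi\le|\psi|\le\pi$, the angle between $\e_\psi$ and $\x(0)$ is at least $\bar\psi-|\beta|$. Hence
\begin{equation}\label{eq:front}
\e_\psi\cdot\x(0)+L(\gamma,\bar\psi)<r\qquad(\bar\psi\le|\psi|\le\pi).
\end{equation}
Clearly (B) implies (A), and (A) implies (C). We show that if (B) fails, then (C) and (D) fail.

Suppose first that some $\z\in\Omega$ is interior to $\ER_1$. Then (C) fails by Lemma~\ref{le:basic}. The direction $\e_\psi$ of $\z$ satisfies $\e_\psi\cdot\x(0)>r$, so $|\psi|<\bar\psi$ by \eqref{eq:front}. Since $H(t,\psi)\le t$, (D) fails at $t=\alpha\|\z-\x_E\|$.

Otherwise, after a reflection, some evader path produces the exceptional case of Lemma~\ref{le:fail}. As in Lemma~\ref{le:turn}, \eqref{eq:front} and \eqref{eq:key} give $\theta_I<\bar\psi\le\pi$ on $[0,t_1]$. Let $E$ follow this path until $t_1$ and then run to $\z$. For $t\le t_1$ and $\psi=\theta_I(t)$, \eqref{eq:rep} gives $\e_\psi\cdot\x_E(t)>r+H(t,\psi)$. For $t_1<t\le T$, \eqref{eq:fail} gives
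\[
\e_\varphi\cdot\x_E(t)\ge r+H(t_1,\varphi)+t-t_1>r+H(t,\varphi),
\]
where the last step uses $\varphi>t_1$. By Lemma~\ref{le:reach}(i), no input of $P$ captures this path. Thus (C) fails, and (D) fails at $(\varphi,\z,T)$.

Finally, let $r\le\cos a$, and let (D) fail at some $(\psi,\z,T)$. Let $E$ move with the constant velocity $(\z-\x_E(0))/T$, and put
\[
q(t,\psi)=\e_\psi\cdot\x_E(t)-H(t,\psi)-r,\qquad G(t)=\max_{|\psi|\le\bar\psi}q(t,\psi).
\]
Then $G(0)>0$ and $G(T)>0$. By Lemma~\ref{le:reach}(i), (C) fails if $G>0$ on $[0,T]$. Suppose instead that $t_*$ is the last zero of $G$. Let $\psi_*$ be a limit point of maximizers $\psi_t$ as $t\downarrow t_*$. Then $q(t_*,\psi_*)=0$. Since $q(t,\psi_t)>0\ge q(t_*,\psi_t)$, the mean value theorem gives $\cos((|\psi_*|-t_*)^+)\le\gamma$. After a reflection, $\psi_*-t_*\ge\pi/2-a$. For $\tilde\x=\x_E(t_*)-\x_L(t_*)$, \eqref{eq:key} and \eqref{eq:front} give
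\begin{equation}\label{eq:exit}
\e_{\bar\psi}\cdot\tilde\x+L(\gamma,\bar\psi-t_*)<r .
\end{equation}
Hence $q(t_*,\bar\psi)<0$ and $\psi_*<\bar\psi$. So $\psi_*$ is an interior local maximum of $\e_\psi\cdot\tilde\x$ with value $r$, which means $\tilde\x=r\e_{\psi_*}$. Put $w=\bar\psi-t_*-\pi/2+a\in[\bar\psi-\psi_*,\pi]$. Then
\[
L(\gamma,\bar\psi-t_*)=\gamma(w-\sin w)+\cos a\,(1-\cos w)\ge r\big(1-\cos(\bar\psi-\psi_*)\big),
\]
contrary to \eqref{eq:exit}.
\end{proof}

For a distant evader the pursuer may have to choose which way to turn. There are two bearings $\beta\in[-2\pi,2\pi)$, one for each choice. With $F$ from \eqref{eq:F}, define for each of them
\[
D_\beta=\{\z:F(\z,\varphi)>0\text{ for some }\varphi\in[\beta-\pi,\beta+\pi]\}.
\]

\begin{thom}[Exact condition for distant evaders]\label{th:far}
Let $r\ge h_1$.
\begin{enumerate}[label=(\roman*)]
\item If $d+r\ge2+3\pi\gamma$ and $D_\beta\cap\Omega=\emptyset$ for one of the two bearings, then the two-step strategy with $|\theta_I(0)-\theta(0)-\beta|<\pi/2$ wins.
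\item If $d\ge r+40/(1-\gamma)$ and both sets $D_\beta$ meet $\Omega$, then $E$ wins.
\end{enumerate}
In particular, for a half-plane goal and $d\ge r+40/(1-\gamma)$, the pursuer wins if and only if
\begin{equation}\label{eq:barrier}
\min_\beta\ \max_{|\varphi-\beta|\le\pi}\big\{d\cos(\varphi-\beta)+\Lambda(\varphi)-\sigma(\theta+\varphi)\,y_E\big\}\le r .
\end{equation}
\end{thom}
\begin{proof}
Use normalized coordinates. Regarding (i), $D_\beta$ contains the interior of $\ER_1$, so $\SC_1$ holds. Reflect so that $\theta_I(0)\ge0$, and suppose that the exceptional case of Lemma~\ref{le:fail} occurs. For $t\le3\pi$ we have $\e_{\beta\pm\pi}\cdot\x(t)\le-d(0)+\gamma t+2\le r$. As $t<\theta_I(t)$ and $\beta+\pi\le3\pi$, \eqref{eq:rep} keeps $\theta_I$ in $(\beta-\pi,\beta+\pi)$ on $[0,t_1]$. By \eqref{eq:fail}, at the initial state
\[
F(\z,\varphi)\ge\sin\varphi-\sin(\varphi-t_1)+\Lambda(\varphi)-t_1=\Lambda(\varphi-t_1)>0 .
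\]
So $\z\in D_\beta\cap\Omega$, a contradiction.

Regarding (ii), we may assume $\SC_1$ by Lemma~\ref{le:basic}. Let $\beta_1\in[0,2\pi)$ and $\beta_2=\beta_1-2\pi$ be the bearings. Choose $\z_i\in\Omega$ and $\varphi_i$ with $|\varphi_i-\beta_i|\le\pi$ and $F(\z_i,\varphi_i)>0$. If some $|\varphi_i|\le\pi$, Lemma~\ref{le:run} applies. So let $\varphi_1>\pi$ and $\varphi_2<-\pi$, and put $\delta=\varphi_1-\varphi_2-2\pi>0$.

\emph{Step 1: $\delta<\pi/3$.} Let $\varepsilon_i$ be the angle between $\e_{\varphi_i}$ and $\e_{\theta_I}$. For the tangent half-plane, \eqref{eq:Fmax} and \eqref{eq:gap} give $40(1-\cos\varepsilon_i)<\Lambda(\varphi_i)\le3\pi$. So $\varepsilon:=\max_i\varepsilon_i<\pi/2$. The value of $\theta_I$ within $\pi/2$ of $\beta_i$ differs from $\varphi_i$ by less than $3\pi/2$, and hence by exactly $\varepsilon_i$. Thus $\delta\le2\varepsilon$ and $\Lambda(\varphi_i)\le\Lambda(\pi+\delta)\le\pi+4\varepsilon$. The resulting inequality $40(1-\cos\varepsilon)<\pi+4\varepsilon$ fails on $[\pi/6,\pi/2]$, which proves the claim.

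\emph{Step 2: $E$ keeps both options open.} Let $f_i(t)=F(\z_i,\varphi_i-\theta(t))$, evaluated at the current state. Put $\delta_1=\varphi_1-\theta-\pi$ and $\delta_2=\theta-\varphi_2-\pi$, so that $\delta_1+\delta_2=\delta$. Let $\bnu_i$ be the direction from $\x_E$ to $\z_i$. While both $\delta_i$ are positive,
\[
\dot f_1=(1-u_P)(1+\cos\delta_1)-1+\alpha\,\bnu_1\cdot\dot\x_E,\qquad
\dot f_2=(1+u_P)(1+\cos\delta_2)-1+\alpha\,\bnu_2\cdot\dot\x_E .
\]
If $E$ runs towards $\z_i$, then $\dot f_i\ge0$, the other derivative is at least $-2$, and $\dot f_1+\dot f_2\ge2\cos\delta>1$.

Put $f_0=\min_if_i(0)>0$. At sampling times $f_0/4$ apart, let $E$ head for a point $\z_i$ with the smaller $f_i$. The larger one is then at least $f_0$, since $f_1+f_2\ge2f_0$. By induction over the samples, both $f_i$ stay at least $f_0/2$.

Stop when $E$ reaches some $\z_i$, when some $\delta_i=0$, or at $t=4\pi/3$, whichever comes first. Until then $d\ge r+40-8\pi/3>r+2\pi$. In the first case $E$ has won, and in the second case Lemma~\ref{le:run} applies. In the third case $f_1+f_2>4\pi/3>4\delta$. So for some $i$,
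\[
f_i>4\delta_i\ge\Lambda(\pi+\delta_i)-\Lambda(\pi-\delta_i).
\]
The direction $\e_{\varphi_i}$ makes the angle $\pi-\delta_i$ with the current heading. Hence Lemma~\ref{le:run} applies to $\z_i$ and this direction.

Finally, \eqref{eq:barrier} follows from (i), (ii) and \eqref{eq:Fmax}.
\end{proof}

\section{Multiplayer Games}\label{sec:multi}
Consider several pursuers and evaders, with parameters that may differ from pair to pair. As in \cite{Chen,Source}, form a bipartite graph. Join a pursuer to an evader when Theorem~\ref{th:oval}, \ref{th:cone}, \ref{th:front} or \ref{th:far} gives a pursuit winning for that pair.

\begin{cor}[Team guarantee]
If the graph has a matching of size $M$, the pursuers can keep at least $M$ evaders out of $\Omega$ using only the observed states.
\end{cor}
\begin{proof}
Each matched pursuer plays its winning strategy, which works against every input of its evader.
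\end{proof}
For a pair covered by Theorem~\ref{th:front}, or with $r\ge h_1$ and $d\ge r+40/(1-\gamma)$, an edge is absent only if that pursuer alone cannot stop that evader. On such pairs no other one-against-one criterion can enlarge the graph.

\section{Numerical Comparison}\label{sec:num}
Table~\ref{tab} evaluates the closed-form bounds. The lower bound $h(\alpha)\ge1/(\alpha-1)$ is obtained at the feasible point $(0,-1)$ of the maximization in \cite{Source}. The simulation in that paper has $\alpha=6.3$ and $r/\kappa=1.6$, just above its Non-IO requirement. At this speed ratio, Theorems~\ref{th:front} and \ref{th:far} allow a capture radius $36$ times smaller.

\begin{table}[h]
\centering
\caption{Required values of $r/\kappa$. A star marks a value that is optimal over all strategies.}\label{tab}
\begin{tabular}{c|ccc|cc}
$\alpha$ & IO in \cite{Source}, at least & Non-IO in \cite{Source}, at least & holding $\IO_1$, at least & $h_0$ & $h_1$\\\hline
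1.2 & 5.000 & 20.17 & 3.015 & 1.642 & 0.896\\
2 & 1.000 & 4.500 & 1.155 & $0.524^*$ & $0.349^*$\\
3 & 0.500 & 2.667 & 0.707 & $0.227^*$ & $0.170^*$\\
6.3 & 0.189 & 1.596 & 0.322 & $0.051^*$ & $0.044^*$
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}
A Dubins-car pursuer does not need to stay aligned with the interception point, and it does not need the evader's input. Turning towards that point suffices under the bounds \eqref{eq:h}, which are optimal precisely for $\alpha\ge\alpha_0$ and $\alpha\ge\alpha_1$. When $r/\kappa\ge h_1$, turning first and then using this feedback wins whenever any strategy does, outside a bounded set of relative positions. The exact thresholds for $1<\alpha<\alpha_k$ remain open. So do the winning region inside that bounded set, the winning region for $r/\kappa<h_1$, and sharp conditions for the two-pursuer coalitions of \cite{PEF}.

\end{document}
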